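\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\gld}{gl.dim}
\DeclareMathOperator{\sgl}{s.gl.dim}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Piecewise hereditary skew group rings]
{Skew group rings of piecewise hereditary rings in arbitrary characteristic}
\author{Claude}
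\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a left noetherian ring is piecewise hereditary if and only if its strong global dimension is finite, extending a theorem of Happel and Zacharia. We then let an arbitrary finite group $G$ act on a left noetherian ring $A$. We prove that $A[G]$ is piecewise hereditary if and only if $A$ is piecewise hereditary and $A[G]$ has finite global dimension, and that the two strong global dimensions are then equal. For finite dimensional algebras of finite global dimension, we extend this equality to Frobenius bimodules, and so to actions of finite dimensional Hopf algebras.
\end{abstract}

\maketitle

Let $A$ be a left noetherian ring, $\md A$ the category of finitely generated left $A$-modules, and $D^b(A)$ its bounded derived category. The ring $A$ is \textbf{piecewise hereditary of type $\cH$} if $D^b(A)$ is triangle-equivalent to $D^b(\cH)$, where $\cH$ is a hereditary abelian category. The \textbf{strong global dimension} $\sgl A$ is the least $d\geq 0$ such that every indecomposable perfect complex is isomorphic to a complex of finitely generated projective modules concentrated in $d+1$ consecutive degrees. It is infinite if there is no such $d$. Happel and Zacharia \cite{HZ} proved that a finite dimensional algebra is piecewise hereditary exactly when this number is finite.

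Dionne, Lanzilotta and Smith \cite{DLS} considered a finite group $G$ acting on a finite dimensional piecewise hereditary algebra $A$ over an algebraically closed field. They proved that the skew group algebra $A[G]$ is piecewise hereditary provided that $|G|$ is invertible. Their theorem was later extended to separable extensions by L.~Li \cite{L2} and J.~Li \cite{JL}, and it is known that $\sgl A[G]=\sgl A$ when $|G|$ is invertible \cite{L1,L2}.

When the characteristic $p$ divides $|G|$ and $A$ is connected and piecewise hereditary, the extension $A\subseteq A[G]$ is never separable (see Section \ref{example}), and less is known. L.~Li \cite{L1} obtained the same equality when a Sylow $p$-subgroup $S$ freely permutes a complete set of primitive orthogonal idempotents and, in addition, $A^S$ is a direct summand of the $A^S$-bimodule $A$. Le Meur \cite{LM} proved that being tilted or quasitilted passes in both directions along finite Galois coverings.

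The aim of this paper is to settle the question for every finite group and every left noetherian ring. We first need some terminology. Let $\cD^{\leq n}$ and $\cD^{\geq n}$ consist of the objects of $D^b(A)$ with cohomology in the indicated degrees. Let $\cK^{\geq n}$ consist of the objects isomorphic to a bounded complex of finitely generated projective modules in degrees $\geq n$. A \textbf{splitting} of $D^b(A)$ is a bounded t-structure $(\cU,\cV)$, written so that $\cU[1]\subseteq\cU$ and $\cV=\cU^\perp$, for which every object has the form $U\oplus V$ with $U\in\cU$ and $V\in\cV$. It is a \textbf{$d$-splitting} if moreover $\cU\subseteq\cD^{\leq-1}$ and $\cV\subseteq\cK^{\geq-d}$.

Our first theorem generalizes the result of Happel and Zacharia.

\begin{mainthm}\label{T1}
Let $A$ be a left noetherian ring and $d\geq0$.
\begin{enumerate}
\item[(a)] We have $\sgl A\leq d$ if and only if $D^b(A)$ has a $d$-splitting. This $d$-splitting can be chosen stable under all autoequivalences of $\md A$.
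\item[(b)] The ring $A$ is piecewise hereditary if and only if $\sgl A<\infty$.
\end{enumerate}
\end{mainthm}

Commutative noetherian rings were treated by Buchweitz and Flenner \cite{BF}, and proper connective dg algebras by Liu, Liu and Zhou \cite{LLZ}. For finite dimensional algebras over an algebraically closed field, (a) is close to \cite[Theorem 1]{ALM}. The proof given here uses neither the Krull--Schmidt property nor Serre duality. It leads to our main theorem.

\begin{mainthm}\label{T2}
Let $A$ be a left noetherian ring and $G$ be a finite group. Let $B$ be the skew group ring $A[G]$ for an action of $G$ on $A$ or, more generally, a strongly $G$-graded ring with identity component $A$.
\begin{enumerate}
\item[(a)] If $\gld B<\infty$, then $\sgl B=\sgl A$. The ring $B$ is piecewise hereditary if and only if $A$ is piecewise hereditary and $\gld B<\infty$.
\item[(b)] Let $A$ be a finite dimensional algebra over any field $k$, on which $G$ acts by $k$-automorphisms. Then $A[G]$ is piecewise hereditary if and only if $A$ is piecewise hereditary and $(A/\rad A)[G]$ is semisimple. If $k$ is algebraically closed and $A$ is basic, the last condition says that the stabilizer of each simple $A$-module has order invertible in $k$.
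\item[(c)] Suppose that the conditions in \textup{(b)} hold and that $A$ is of type $\md H$ for a hereditary algebra $H$. Then $G$ acts on a hereditary algebra $H'$, derived equivalent to $H$, so that $H'[G]$ is hereditary and $A[G]$ is of type $\md H'[G]$.
\end{enumerate}
\end{mainthm}

For finite dimensional algebras, the group can be dispensed with. Recall from \cite{H01,HRe} that, over an algebraically closed field, a connected piecewise hereditary algebra falls into one of five \textbf{classes}. It is derived equivalent to the path algebra of a Dynkin quiver or of a wild quiver, or to the category $\coh\mathbb X$ for a weighted projective line $\mathbb X$ of positive, zero or negative Euler characteristic. The Euclidean quivers correspond to positive Euler characteristic.

\begin{mainthm}\label{T3}
Let $A$ and $B$ be finite dimensional algebras of finite global dimension over a field $k$. Let $M$ be a Frobenius $B$-$A$-bimodule which is a generator as a $B$-module.
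\begin{enumerate}
\item[(a)] We have $\sgl B\leq\sgl A$, with equality if $M$ is also a generator as an $A$-module. In particular, equality holds if $B$ is the smash product of $A$ with a finite dimensional Hopf algebra.
\item[(b)] If $A$ is connected and piecewise hereditary, then every block of $B$ is piecewise hereditary and has the same strong global dimension as $A$. If $k$ is algebraically closed, every block is also in the same class as $A$.
\end{enumerate}
\end{mainthm}

No separability or semisimplicity is assumed here. For the Dynkin class and groups of invertible order, the last assertion is in \cite{JL}. We do not know whether Theorem \ref{T3}(a) holds for all left noetherian rings.

Section \ref{prelim} contains the background. In Section \ref{change}, we show how to carry a splitting from one ring to another. Theorem \ref{T1} is proved in Section \ref{revisited}. In Section \ref{main}, we prove Theorems \ref{T2} and \ref{T3} and give an example.

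\section{Preliminaries}\label{prelim}

Throughout, $A$ and $B$ are left noetherian rings. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. We write $\add X$ and $\thick X$ for the smallest subcategory and the smallest thick subcategory containing $X$. When there is a ground field, it acts centrally on bimodules. Recall that idempotents split in $D^b(A)$ \cite{BS}.

\subsection{Ordinal length}

Let $\boxplus$ denote the natural (Hessenberg) sum of ordinals. It is commutative, associative and strictly increasing in each variable. Gulliksen \cite{Gu} attached to every noetherian module $N$ an ordinal $\len N$, which is zero only for $N=0$ and does not increase on passing to submodules or quotients. It satisfies $\len N\leq\len N'\boxplus\len(N/N')$ for every submodule $N'$, with equality if $N'$ is a direct summand; see also \cite{Br}. For modules of finite length it is the usual length.

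For $X\in D^b(A)$, let $\|X\|$ be the natural sum of the ordinals $\len H^i(X)$. Then $\|X\|>0$ for $X\neq0$, and
\begin{equation}\label{norm}
\|X\oplus Z\|=\|X\|\boxplus\|Z\|,\qquad \|Y\|\leq\|X\|\boxplus\|Z\|
\end{equation}
for every triangle $X\to Y\to Z\to X[1]$. The inequality follows from the long exact cohomology sequence. By induction on $\|X\|$, every object is a finite direct sum of indecomposable ones. We do not need uniqueness of this decomposition.

\subsection{Strong global dimension}

\begin{lem}\label{sgl}
\begin{enumerate}
\item[(a)] An object $X$ lies in $\cK^{\geq n}$ if and only if $\Hom(X,\cD^{\leq n-1})=0$. If it also lies in $\cD^{\leq m}$, it is isomorphic to a complex of finitely generated projective modules in degrees $n,\dots,m$.
\item[(b)] We have $\sgl A\leq d$ if and only if every indecomposable object of $D^b(A)$ lies in $\cK^{\geq-d}$ or in $\cD^{\leq-1}$. In this case $\gld A\leq d$.
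\end{enumerate}
\end{lem}

\begin{proof}
(a). The vanishing is clearly necessary. Assume that it holds, and resolve $X\in\cD^{\leq m}$ by a complex $P$ of finitely generated projective modules in degrees $\leq m$. Let $C^j$ be the cokernel of $P^{j-1}\to P^j$. For $j<n$, the canonical chain map $P\to C^j[-j]$ is null-homotopic, so the induced map $C^j\to P^{j+1}$ is a split monomorphism. Hence $H^j(X)=0$ for $j<n$, the module $C^n$ is projective, and $X$ is isomorphic to $C^n\to P^{n+1}\to\cdots\to P^m$.

(b). Assume the condition on indecomposable objects. Shift such an object so that its top cohomology is in degree $0$. It then lies in $\cK^{\geq-d}\cap\cD^{\leq0}$, and (a) gives $\sgl A\leq d$.

Conversely, let $\sgl A\leq d$, and let $P^{-d-1}\to\cdots\to P^0$ be the beginning of a projective resolution of a module $N$ in $\md A$. This complex has cohomology only in degrees $-d-1$ and $0$, and no indecomposable summand has cohomology in both. So $N$ is a sum of indecomposable summands with $H^0\neq0$, each of which lies in $\cK^{\geq-d}$. Thus $\gld A\leq d$, and all objects are perfect. An indecomposable object outside $\cD^{\leq-1}$ occupies $d+1$ consecutive degrees, one of which is nonnegative, so it lies in $\cK^{\geq-d}$.
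\end{proof}

In particular, $\cK^{\geq n}$ is closed under summands, extensions and $[-1]$.

\subsection{Frobenius bimodules and skew group rings}\label{frob}

A $B$-$A$-bimodule $M$ is \textbf{Frobenius} if it is finitely generated projective on each side and the $A$-$B$-bimodules $\Hom_B(M,B)$ and $\Hom_{A^{op}}(M,A)$ are isomorphic; see \cite{Ka}. This dual bimodule is then Frobenius too. The functors
\[
F=M\otimes_A-:\md A\to\md B,\qquad R=\Hom_B(M,-):\md B\to\md A
\]
are exact and preserve projectives, and each is both left and right adjoint to the other. They act termwise on the derived categories, where both adjunctions persist. The functor $R$ is faithful if and only if ${}_BM$ is a generator. The functor $F$ is faithful if and only if $M_A$, or equivalently $RB$, is a generator.

A ring $B=\bigoplus_{\sigma\in G}B_\sigma$ is \textbf{strongly graded} if $B_\sigma B_\rho=B_{\sigma\rho}$ for all $\sigma,\rho\in G$. The basic example is the \textbf{skew group ring} $A[G]=\bigoplus_\sigma A\sigma$, in which $\sigma a=\sigma(a)\sigma$. Put $A=B_1$. Each $B_\sigma$ is an invertible $A$-bimodule with inverse $B_{\sigma^{-1}}$ \cite{Da}, so ${}^\sigma(-)=B_\sigma\otimes_A-$ is an autoequivalence of $\md A$. If $G$ is finite, then $B$ is left noetherian and is a Frobenius $B$-$A$-bimodule. Here $R$ is restriction, and
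\[
RFX=\textstyle\bigoplus_{\sigma\in G}{}^\sigma X .
\]
Likewise, the smash product $B$ of an algebra $A$ with a finite dimensional Hopf algebra is a Frobenius $B$-$A$-bimodule \cite{KT}, and it is free over $A$ on each side.

\section{Splittings and change of rings}\label{change}

\subsection{Splittings}\label{split}

A bounded t-structure $(\cU,\cV)$ is a splitting if and only if
\begin{equation}\label{ext}
\Hom(\cV,\cU[1])=0,
\end{equation}
because the morphisms $V\to U[1]$ are exactly the connecting morphisms of truncation triangles. The heart $\cH=\cU\cap\cV[1]$ then satisfies $\Hom(\cH,\cH[i])=0$ for $i\neq0,1$. By \cite[Sections 2 and 3]{CR}, it follows that $\cH$ is hereditary, that every object is a direct sum of shifts of objects of $\cH$, and that $D^b(A)\simeq D^b(\cH)$. Conversely, the canonical t-structure of the derived category of a hereditary category is a splitting. So $A$ is piecewise hereditary if and only if $D^b(A)$ has a splitting.

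Note that boundedness is automatic in the definition of a $d$-splitting: the two inclusions force $\cD^{\leq-d-1}\subseteq\cU$ and $\cD^{\geq0}\subseteq\cV$.

\begin{lem}\label{shift}
Every splitting has a shift which is a $d$-splitting for some $d$.
\end{lem}

\begin{proof}
After a shift, $A$ is a sum of objects of $\cH[j]$ with $0\leq j\leq\ell$. An indecomposable module receives a nonzero map from $A$, so it lies in $\cH[j]$ for some $j\geq0$. For $X\in\cH$ we get $H^i(X)=\Hom(A,X[i])=0$ for $i>\ell+1$, and $\Hom(X,N[i])=0$ for all modules $N$ and all $i\geq2$. By (\ref{sgl}), $\cH\subseteq\cD^{\leq\ell+1}\cap\cK^{\geq-1}$. Hence $(\cU[d],\cV[d])$ is a $d$-splitting for $d=\ell+2$.
\end{proof}

\subsection{Change of rings}

In this subsection, $F$ and $R$ come from a Frobenius $B$-$A$-bimodule, $R$ is faithful, and $\gld B<\infty$. The following dimension shifting argument takes the place of averaging over the group.

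\begin{lem}\label{dimshift}
Let $\cW$ be a subcategory of $D^b(A)$, contained in some $\cD^{\leq c}$, with $\cW[1]\subseteq\cW$ and $RF\cW\subseteq\cW$. Let $X,Y\in D^b(B)$, with $RX\in\cW$.
\begin{enumerate}
\item[(a)] If $\Hom(\cW,RY)=0$, then $\Hom(X,Y)=0$.
\item[(b)] If $\Hom(RY,\cW)=0$, then $\Hom(Y,X)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X_0=X$ and complete the counits to triangles
\[
X_{n+1}\to FRX_n\to X_n\to X_{n+1}[1].
\]
The counit becomes a split epimorphism under $R$, so $RX_{n+1}$ is a summand of $RFRX_n$. Hence $RX_n\in\cW$ for all $n$. As $R$ is exact and faithful, $X_n\in\cD^{\leq c}$.

In case (a), $\Hom(FRX_n[n],Y)=\Hom(RX_n[n],RY)=0$. So $\Hom(X,Y)$ is a quotient of $\Hom(X_n[n],Y)$ for every $n$. This group vanishes for large $n$ since $Y$ is bounded.

In case (b), $\Hom(Y,FRX_n[n])=\Hom(RY,RX_n[n])=0$. So $\Hom(Y,X)$ embeds in $\Hom(Y,X_n[n])$ for every $n$. This group vanishes for large $n$ since $Y$ is perfect.
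\end{proof}

\begin{prop}\label{transfer}
If $(\cU,\cV)$ is a $d$-splitting of $D^b(A)$ with $RF\cU\subseteq\cU$, then $(R^{-1}\cU,R^{-1}\cV)$ is a $d$-splitting of $D^b(B)$.
\end{prop}

\begin{proof}
Clearly $R^{-1}\cU$ is closed under $[1]$ and contained in $\cD^{\leq-1}$. Apply (\ref{dimshift})(a) with $\cW=\cU$, and (\ref{dimshift})(b) with $\cW=\cU[1]$ and with $\cW=\cD^{\leq-d-1}$. This gives
\[
\Hom(R^{-1}\cU,R^{-1}\cV)=0,\quad \Hom(R^{-1}\cV,R^{-1}\cU[1])=0,\quad R^{-1}\cV\subseteq\cK^{\geq-d}.
\]
It therefore suffices to place each $X\in D^b(B)$ in a triangle $X'\to X\to X''\to X'[1]$ with $RX'\in\cU$ and $RX''\in\cV$.

Write $RX=U_0\oplus V$ with $U_0\in\cU$ and $V\in\cV$, and put $X_0=X$. Suppose that $RX_n\cong U_n\oplus V$ with $U_n\in\cU[n]$. Let $X_{n+1}$ be the cone of the map $FU_n\to X_n$ adjoint to the inclusion of $U_n$. Consider its image $RFU_n\to U_n\oplus V$ under $R$. The second component is zero, since $RFU_n\in\cU[n]$. The first is a split epimorphism, with the unit as a section. So $RX_{n+1}\cong U_{n+1}\oplus V$, where $U_{n+1}$ is a summand of $RFU_n[1]$ and hence lies in $\cU[n+1]$.

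Now $U_d\in\cD^{\leq-d-1}$ and $V\in\cD^{\geq-d}$. Take the standard truncation triangle $W\to X_d\to X''\to W[1]$, with $W\in\cD^{\leq-d-1}$ and $X''\in\cD^{\geq-d}$. Since $R$ is exact, $RW\cong U_d$ and $RX''\cong V$. By the octahedral axiom, the cocone $X'$ of the composite $X\to X_d\to X''$ is an iterated extension of $FU_0,\dots,FU_{d-1}$ and $W$. So $RX'\in\cU$.
\end{proof}

\section{The Happel--Zacharia theorem revisited}\label{revisited}

As in \cite{HZ,CR}, we obtain a t-structure by following nonzero maps between indecomposable objects. These maps are controlled by the next lemma. The triangle (\ref{square}) in its proof is an analogue of the exact sequence used by Happel and Ringel in \cite[(4.1)]{HRi}.

\subsection{A preliminary result}

\begin{lem}\label{exchange}
Let $\cP$ and $\cQ$ be extension-closed subcategories of $D^b(A)$ with $\cP[-1]\subseteq\cP$. Assume that every indecomposable object lies in $\cP$ or in $\cQ$. Then $\Hom(Y,Z)=0$ for all indecomposable objects $Y\notin\cP$ and $Z\notin\cQ$.
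\end{lem}

\begin{proof}
Otherwise, choose a nonzero map $g:Y\to Z$ between such objects with $\|Y\|\boxplus\|Z\|$ minimal. Write the cone of $g$ as $C'\oplus C''$, with $C'\in\cP$ and $C''\in\cQ$. Let $I$ and $E$ be the cocones of the induced maps $Z\to C'$ and $Z\to C''$.

Replace $Z$ by a projective resolution and represent these two maps by chain maps. Then $I\to Z$ and $E\to Z$ are termwise surjective maps of complexes, with kernels $C'[-1]$ and $C''[-1]$. Their fibre product is the cocone of $Z\to C'\oplus C''$, that is, $Y$. We obtain triangles
\[
C'[-1]\to Y\to E\to C',\qquad E\to Z\to C''\to E[1],
\]
\begin{equation}\label{square}
Y\xrightarrow{\ u\ }I\oplus E\xrightarrow{\ v\ }Z\longrightarrow Y[1],
\end{equation}
and $g$ is, up to sign, the composite of the components $Y\to I\to Z$ of $u$ and $v$. In particular $I\neq0$.

The first triangle shows that $E\notin\cP$, and the second that $E\notin\cQ$. So a decomposition of $E$ into indecomposable objects has terms $E_1\notin\cP$ and $E_2\notin\cQ$. By hypothesis, these are two different terms.

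We claim that $\Hom(E_1,Z)\neq0$. If not, the inclusion of $E_1$ in $I\oplus E$ has the form $us$. Then $s:E_1\to Y$ is a split monomorphism, hence an isomorphism. So the component $Y\to I$ of $u$ vanishes and $g=0$, a contradiction. Similarly, $\Hom(Y,E_2)\neq0$. Otherwise the projection onto $E_2$ would have the form $s'v$ with $s':Z\to E_2$ invertible, and $v$ would vanish on $I$.

By minimality, applied to the pairs $(E_1,Z)$ and $(Y,E_2)$, we get $\|Y\|\leq\|E_1\|$ and $\|Z\|\leq\|E_2\|$. Now (\ref{norm}) and (\ref{square}) give
\[
\|Y\|\boxplus\|Z\|<\|I\|\boxplus\|E_1\|\boxplus\|E_2\|\leq\|I\oplus E\|\leq\|Y\|\boxplus\|Z\|,
\]
which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

(a). If there is a $d$-splitting, then $\sgl A\leq d$ by (\ref{sgl}). Conversely, let $\sgl A\leq d$. Put $\cQ=\cD^{\leq-1}$, $\cP_0=\cK^{\geq-d}$ and
\[
\cP_{n+1}=\{Z\mid\Hom(Y,Z)=0\text{ for every indecomposable }Y\notin\cP_n\}.
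\]
These subcategories are closed under extensions, and $\cP_{n+1}\subseteq\cP_n$. By induction they are closed under $[-1]$, since $Y\notin\cP_n$ then implies $Y[1]\notin\cP_n$. Every indecomposable object lies in $\cP_n$ or in $\cQ$: this is (\ref{sgl}) for $n=0$, and the inductive step is (\ref{exchange}).

Let $\cV=\bigcap_n\cP_n$ and $\cU=\{X\mid\Hom(X,\cV)=0\}$. Then $\cU[1]\subseteq\cU$ and $\cV\subseteq\cK^{\geq-d}$. An indecomposable object $Y\notin\cV$ lies outside some $\cP_n$. So it lies in $\cQ$, and it lies in $\cU$ because $\Hom(Y,\cP_{n+1})=0$. Thus every object is the sum of an object of $\cU$ and an object of $\cV$. As $\cU\cap\cV=0$, we also get $\cU\subseteq\cQ$. So $(\cU,\cV)$ is a $d$-splitting. An autoequivalence of $\md A$ preserves $\cP_0$, hence every $\cP_n$, hence $\cV$ and $\cU$.

(b). This follows from (a), Section \ref{split} and (\ref{shift}). \qed

\section{Main results}\label{main}

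\subsection{Proof of Theorem \ref{T2}}

Without the Krull--Schmidt property, an indecomposable summand of a direct sum need not be a summand of either term. To pass from $B$ to $A$, we use the following lemma instead. Its proof is in the spirit of the arguments on essential submodules in \cite{FJ}.

\begin{lem}\label{graded}
Let $\Gamma$ be any ring graded by a finite group $G$, and let $f\in\Gamma$ be an idempotent with $f\Gamma(1-f)=0$. The left ideal $J$ generated by the homogeneous components $f_\sigma$ of $f$ equals $\Gamma t$ for some idempotent $t\in\Gamma_1$.
\end{lem}

\begin{proof}
The left ideal $J$ is graded. For homogeneous $\gamma$, the element $f_\sigma\gamma$ is a component of $f\gamma=f\gamma f\in J$. So $J$ is two-sided. It suffices to find $t\in J_1$ with $f=ft$. Indeed, we then have $f_\sigma=f_\sigma t$ for all $\sigma$, so that $x=xt$ for all $x\in J$.

Suppose that $f\notin fJ_1$. Choose a right $\Gamma_1$-submodule $L$ of $f\Gamma$ which contains $fJ_1$ and is maximal subject to $f\notin L$. For $q\in f\Gamma$, put $b(q)=\{\sigma\in G\mid qJ_\sigma\not\subseteq L\}$. Among the elements $q\in f\Gamma\setminus L$, take one for which $b(q)$ has the fewest elements. Since $q=qf\in qJ$, there is some $\sigma\in b(q)$.

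By maximality of $L$, we have $f\in L+q\Gamma_\sigma$. So $q\gamma-f\in L$ for some $\gamma\in\Gamma_\sigma$. Then $q\gamma\notin L$ and $q\gamma J_1\subseteq L$. Moreover, $\rho\in b(q\gamma)$ implies $\sigma\rho\in b(q)$. Hence $\sigma\, b(q\gamma)\subseteq b(q)\setminus\{\sigma\}$, contradicting the choice of $q$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
(a). Assume that $\gld B<\infty$. If $\sgl A\leq d$, Theorem \ref{T1} provides a $d$-splitting stable under every ${}^\sigma(-)$, and so under $RF$. Then $\sgl B\leq d$, by (\ref{transfer}) and Theorem \ref{T1}.

Conversely, let $\sgl B\leq d$ and let $X\in D^b(A)$ be indecomposable. By Theorem \ref{T1}, $FX=U\oplus V$ with $U\in\cD^{\leq-1}$, $V\in\cK^{\geq-d}$ and $\Hom(U,V)=0$. The ring
\[
\Gamma=\End(FX)\cong\textstyle\bigoplus_\sigma\Hom(X,{}^\sigma X)
\]
is $G$-graded, with $\Hom(X,{}^\sigma X)$ in degree $\sigma^{-1}$. The projection $f$ onto $V$ satisfies $f\Gamma(1-f)=0$. Since $\Gamma_1\cong\End X$, the idempotent $t$ of (\ref{graded}) is $0$ or $1$.

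If $t=0$, then $V=0$. So $X$ is a summand of $RFX=RU$ and lies in $\cD^{\leq-1}$. If $t=1$, then $1=\sum_\sigma\gamma_\sigma f_\sigma$ with $\gamma_\sigma\in\Gamma_{\sigma^{-1}}$. Apply $R$ and restrict this identity to the summand $X$ of $RFX$. The restriction of $Rf_\sigma$ is the matrix entry $X\to{}^{\sigma^{-1}}X$ of $Rf$, so it factors through $RV$. Hence $X\in\add RV\subseteq\cK^{\geq-d}$. By (\ref{sgl}), $\sgl A\leq d$.

This proves the equality. The second assertion follows from Theorem \ref{T1}(b) and the inequality $\gld B\leq\sgl B$ of (\ref{sgl}).

\smallskip
(b). Let $B=A[G]$ and $\bar B=(A/\rad A)[G]$. The algebra $\bar B$ is the quotient of $B$ by a nilpotent ideal, and $\bar B\cong F(A/\rad A)$ as $B$-modules. If $\bar B$ is semisimple, every simple $B$-module is a summand of $F(A/\rad A)$. Then $\gld B\leq\gld A$, and (a) shows that the conditions are sufficient.

Conversely, let $B$ be piecewise hereditary. Then so is $A$, by (a). It is well known that the quiver of $B$ has no oriented cycles. (A cycle of nonzero non-isomorphisms between indecomposable projective modules would lie in a single shift of a hereditary heart, with no extensions between its terms. This is excluded by the Happel--Ringel lemma \cite[(4.1), (4.2)]{HRi}, valid in any Hom-finite hereditary category.) So the quiver of $\bar B$ has no oriented cycles, and each block of $\bar B$ has a simple projective module. But $\bar B$ is self-injective, being a Frobenius extension of a semisimple algebra. Hence each block is simple.

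Finally, if $k$ is algebraically closed and $A$ is basic, then $\bar B$ is Morita equivalent to the product of the group algebras of the stabilizers, one for each orbit of simple $A$-modules. Maschke's theorem gives the last assertion.

\smallskip
(c). Identify $D^b(A)$ with $D^b(H)$, and let $(\cU_0,\cV_0)$ be the canonical splitting of the latter. Then $\cU=\add\bigcup_\sigma{}^\sigma\cU_0$ and $\cV=\bigcap_\sigma{}^\sigma\cV_0$ form a $G$-stable splitting. Let $\cH$ be its heart. Call $P\in\cU$ Ext-projective if $\Hom(P,\cU[1])=0$. An indecomposable Ext-projective object lies in $\cH$. It is also Ext-projective in some ${}^\sigma\cU_0$, so it is a summand of ${}^\sigma H$. Thus there are finitely many such objects, and their sum $T$ is $G$-stable.

Brutal truncation of complexes of projective $H$-modules provides left $\cU_0$-approximations. Taking sums over $G$, we see that every object has a left $\cU$-approximation. For $Y\in\cH$, complete a minimal left $\cU$-approximation of $Y[-1]$ to a triangle $Y[-1]\to P_1\to P_0\to Y$. Then $P_0\in\cU$, and $P_0$ is Ext-projective by Wakamatsu's lemma (see \cite[(2.3)]{IY}). So is $P_1$, by (\ref{ext}). Hence $T$ is a projective generator of $\cH$. It is therefore a tilting complex with hereditary endomorphism algebra.

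Represent $Z=FT$ by a bounded complex of projective $B$-modules. We have $\add RZ=\add T$. So $H'=\End(RZ)^{op}$ is hereditary and, by \cite{Ric}, derived equivalent to $A$. The group acts on $H'$ by $\sigma(\varphi)=\sigma\varphi\sigma^{-1}$, where $\sigma$ acts on $Z$ as an element of $B$. Under the adjunction $\End(FRZ)\cong\bigoplus_\sigma\Hom(RZ,{}^\sigma RZ)$, the maps $F\varphi$ and the automorphisms $b\otimes z\mapsto b\sigma\otimes\sigma^{-1}z$ give an isomorphism $H'[G]\cong\End(FRZ)^{op}$.

Moreover, $\Hom(FT,FT[i])=\Hom(T,RFT[i])=0$ for $i\neq0$, and $B=FA\in\thick FT$. As $\add FRZ=\add FT$, the complex $FRZ$ is tilting. Thus $H'[G]$ is derived equivalent to $B$, and so has finite global dimension. By (a), $\sgl H'[G]=\sgl H'\leq1$, and $H'[G]$ is hereditary. \qed

\subsection{Proof of Theorem \ref{T3}}

For a general Frobenius bimodule, $RF$ is not a sum of autoequivalences, and we construct a stable splitting by mutation.

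Let $A$ be a finite dimensional algebra of finite global dimension. Then $D^b(A)$ has a Serre functor $\nu$ \cite{H88}, so that $\Hom(X,Y)\cong D\Hom(Y,\nu X)$, where $D=\Hom_k(-,k)$. If $B$ is another such algebra and $F,R$ are as in Section \ref{frob}, then
\[
\Hom(Y,F\nu X)\cong D\Hom(X,RY)\cong D\Hom(FX,Y)\cong\Hom(Y,\nu FX).
\]
Hence $F\nu\cong\nu F$, and similarly $R\nu\cong\nu R$.

An object $T$ is \textbf{silting} if $\Hom(T,T[i])=0$ for $i>0$ and $\thick T=D^b(A)$. Put $\cD_T=\{X\mid\Hom(T,X[i])=0\text{ for }i>0\}$. We use the following facts about a silting object $T$, from \cite[Section 2]{AI} and \cite[Section 5]{KY}.
\begin{enumerate}
\item[(S1)] The number of isomorphism classes of indecomposable summands of $T$ is the rank of $K_0(A)$.
\item[(S2)] $\cD_T$ is the smallest extension-closed subcategory containing $T[i]$ for all $i\geq0$, and $\add T=\{X\in\cD_T\mid\Hom(X,\cD_T[1])=0\}$.
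\item[(S3)] $\cD_T$ is the aisle of a bounded t-structure. Its heart consists of the objects $X$ with $\Hom(T,X[i])=0$ for $i\neq0$, and $\Hom(T,-)$ identifies it with $\md\End(T)^{op}$.
\item[(S4)] If $T=P\oplus Q$ and $Q'$ is the cocone of a right $\add P$-approximation of $Q$, then $P\oplus Q'$ is silting.
\end{enumerate}

\begin{prop}\label{stable}
With $A,B,F,R$ as above, let $\Phi=RF$ and let $(\cU,\cV)$ be a $d$-splitting of $D^b(A)$. Put $\cU'=\{X\mid\Phi^nX\in\cU\text{ for all }n\geq0\}$. Then $(\cU',\cU'^\perp)$ is a $d$-splitting.
\end{prop}

\begin{proof}
Call an object $T$ stable if $\Phi T\in\add T$. Since $\Phi$ is adjoint to itself, (S2) shows that a silting object $T$ is stable if and only if $\Phi\cD_T\subseteq\cD_T$. There are stable silting objects in $\cU$, for instance $A[d+1]$. For such an object $T$, let $T_{\cH}$ be the sum of its indecomposable summands lying in the heart $\cH$ of $(\cU,\cV)$. Let $P(T)$ be the sum of the distinct indecomposable summands of the objects $\Phi^nT_{\cH}$, for $n\geq0$. This is a stable summand of $T$. By (S1), we can choose $T$ so that $P=P(T)$ has as many summands as possible.

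We claim that $\add T=\add P$. Construct stable silting objects $T_n=P\oplus Q_n$ in $\cU$ as follows, starting from $T_0=T$ and always discarding the summands of $Q_n$ that lie in $\add P$. Since $T_{\cH}\in\add T_n$, maximality gives $P(T_n)=P$. So $Q_n$ has no summand in $\cH$, and $Q_n\in\cU[1]$. The cocone $Q_{n+1}$ of a right $\add P$-approximation of $Q_n$ therefore lies in $\cU$, and $T_{n+1}$ is silting by (S4). The approximation triangle shows that
\begin{equation}\label{mut}
\cD_{T_{n+1}}=\{X\in\cD_{T_n}[-1]\mid\Hom(P,X[i])=0\text{ for }i>0\}.
\end{equation}
This subcategory is preserved by $\Phi$, so $T_{n+1}$ is stable.

If $\add T\neq\add P$, then by (S3) the heart of $\cD_T$ has a simple object $S$ with $\Hom(P,S[i])=0$ for all $i$. By (\ref{mut}) and (S2), $S[-n]\in\cD_{T_n}\subseteq\cU$ for all $n$. This contradicts $\cU\subseteq\cD^{\leq-1}$ and proves the claim.

For $X\in\cU'$ and $i\geq2$, we have $\Hom(\Phi^nT_{\cH},X[i])=\Hom(T_{\cH},\Phi^nX[i])=0$ by (\ref{ext}). By the claim, $\Hom(T,X[i])=0$. As $\cD_T$ is contained in $\cU$ and preserved by $\Phi$, we obtain
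\[
\cD_T\subseteq\cU'\subseteq\cD_T[-1].
\]
Let $\mathcal A$ be the heart of the t-structure with aisle $\cD_T[-1]$. Since $\cU'$ is closed under extensions and contains $\mathcal A[1]$, the subcategory $\cU'\cap\mathcal A$ is closed under extensions and quotients in $\mathcal A$. It is thus a torsion class, because objects of $\mathcal A$ have finite length. An object of $\cD_T[-1]$ lies in $\cU'$ if and only if its zeroth cohomology with respect to $\mathcal A$ lies in this torsion class. By \cite[(I.2.1)]{HRS}, $(\cU',\cU'^\perp)$ is a bounded t-structure. Clearly $\cU'\subseteq\cD^{\leq-1}$.

Finally, let $\cW$ be either $\cU'[1]$ or $\cD^{\leq-d-1}$. In both cases $\Hom(\cV,\cW)=0$, so $\nu^{-1}\cW\subseteq\cU$ by Serre duality. As $\Phi$ preserves $\cW$ and commutes with $\nu$, we get $\nu^{-1}\cW\subseteq\cU'$. Hence $\Hom(\cU'^\perp,\cW)=0$. The result now follows from (\ref{ext}) and (\ref{sgl}).
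\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
(a). If $\sgl A\leq d$, then Theorem \ref{T1} and (\ref{stable}) give a $d$-splitting whose aisle is preserved by $RF$. So $\sgl B\leq d$ by (\ref{transfer}). If $M_A$ is a generator, the dual bimodule gives the opposite inequality.

\smallskip
(b). Multiplying $M$ by a block idempotent, we may assume that $B$ is connected. We first show that the nonzero projective module $RB$ is a generator. Write $\add RB=\add Ae$ for an idempotent $e$. The quiver of $A$ has no oriented cycles, so neither has that of $eAe$, and $\gld eAe<\infty$. Thus $X'=Ae\otimes^{\mathbf L}_{eAe}eA$ lies in $\thick RB$.

The cone $X''$ of the multiplication map $X'\to A$ satisfies $\Hom(RB,X''[i])=0$ for all $i$. By one adjunction $FX''=0$, and by the other $\Hom(X'',RB[i])=0$ for all $i$. Hence $A\cong X'\oplus X''$, with no nonzero maps between the two terms. As $A$ is connected and $X'\neq0$, we get $X''=0$. So $A\in\thick RB$, and $RB$ is a generator. By (a), $\sgl B=\sgl A$.

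Now let $k$ be algebraically closed. Put $\tau=\nu[-1]$ and, for $n\geq0$,
\[
h_A(i,n)=\dim\Hom(A,\tau^{-n}A[i]),\qquad h_A(n)=\textstyle\sum_ih_A(i,n).
\]
We have $\add FA=\add B$, $\add RFA=\add A$ and
\[
\Hom(FA,\tau^{-n}FA[i])\cong\Hom(RFA,\tau^{-n}A[i]).
\]
So there is a constant $c>0$ with $c^{-1}h_A(i,n)\leq h_B(i,n)\leq c\,h_A(i,n)$ for all $i$ and $n$. It remains to see that $h_A$, known up to such a constant, determines the class of $A$. We use the standard properties of $\coh\mathbb X$ from \cite{GL}, and write $\chi$ for the Euler characteristic of $\mathbb X$.

For a Dynkin quiver, a power of $\tau^{-1}$ acts on objects as a positive shift. So $h_A(n)$ is bounded and $h_A(0,n)=0$ for large $n$. For $\chi=0$, the functor $\tau$ has finite order on objects. So $h_A(n)$ is bounded and $h_A(0,n)\neq0$ infinitely often. For a wild quiver, the Coxeter transformation and its inverse have spectral radius greater than $1$ \cite{Rin}. So $h_A(n)$ is not $O(n)$.

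Let $\chi\neq0$. Then $A$ is a sum of shifts of vector bundles and of finite length sheaves. The set $\Sigma$ of integers $j$ such that $A$ has a summand $E[j]$, with $E$ a nonzero bundle, is finite and nonempty. Finite length sheaves are $\tau$-periodic, so they contribute a bounded amount to $h_A(n)$. For nonzero bundles $E$ and $E'$, the Riemann--Roch formula shows that one of $\Hom(E,\tau^{-n}E')$ and $\Ext^1(E,\tau^{-n}E')$ grows linearly, while the other eventually vanishes. The first grows if $\chi>0$, and the second if $\chi<0$. Thus $h_A(n)$ is unbounded and $O(n)$. The set of $i$ for which $h_A(i,-)$ is unbounded is $\Sigma-\Sigma$ if $\chi>0$, and $1+\Sigma-\Sigma$ if $\chi<0$. These sets have different centres of symmetry, so all five classes are distinguished. \qed

\subsection{An example}\label{example}

Let $k$ be algebraically closed of characteristic $p>0$, and let $m\geq2$. Take vertices $a_i,b_i$ for $i\in\mathbb Z/p\mathbb Z$. Join $a_i$ to $b_i$ and to $b_{i+1}$ by oriented paths of length $m$, all with disjoint interiors. Let $A$ be the path algebra of this quiver modulo all paths of length two.

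Give each vertex a level in $\{0,\dots,m\}$, namely its distance from a source. In a minimal complex of projective modules, every nonzero component of the differential changes the level by one, always in the same direction. So an indecomposable minimal complex occupies at most $m+1$ consecutive degrees. The simple module at a source has projective dimension $m$, whence $\sgl A=m$. The group $G=\mathbb Z/p\mathbb Z$ acts by translating the indices, with trivial stabilizers. By Theorem \ref{T2}, $A[G]$ is piecewise hereditary and $\sgl A[G]=m$. This can be confirmed directly: $A[G]$ is Morita equivalent to the radical square zero algebra of two parallel paths of length $m$.

The extension $A\subseteq A[G]$ is not separable. By \cite[(2.1)]{NVV}, separability would require a central element $z\in A$ with $\sum_\sigma\sigma(z)=1$, whereas the centre of $A$ is $k$. The same holds for any connected piecewise hereditary $k$-algebra and any group of order divisible by $p$.

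The same group shows that the hypotheses on global dimension are needed. The trivial action on $k$ gives $k[G]$, which has infinite global dimension. In turn, the smash product of $k[G]$ with its dual Hopf algebra is the matrix algebra $M_p(k)$. So the equality in Theorem \ref{T3}(a) can fail if either algebra is allowed to have infinite global dimension.

\begin{thebibliography}{99}

\bibitem{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012), 633--668.

\bibitem{ALM} E.~R.~Alvares, P.~Le Meur and E.~N.~Marcos, \emph{The strong global dimension of piecewise hereditary algebras}, J. Algebra 481 (2017), 36--67.

\bibitem{BS} P.~Balmer and M.~Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra 236 (2001), 819--834.

\bibitem{Br} G.~Brookfield, \emph{The length of Noetherian modules}, Comm. Algebra 30 (2002), 3177--3204.

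\bibitem{BF} R.-O.~Buchweitz and H.~Flenner, \emph{Strong global dimension of commutative rings and schemes}, arXiv:1307.4288.

\bibitem{CR} X.-W.~Chen and C.~M.~Ringel, \emph{Hereditary triangulated categories}, J. Noncommut. Geom. 12 (2018), 1425--1444.

\bibitem{Da} E.~C.~Dade, \emph{Group-graded rings and modules}, Math. Z. 174 (1980), 241--262.

\bibitem{DLS} J.~Dionne, M.~Lanzilotta and D.~Smith, \emph{Skew group algebras of piecewise hereditary algebras are piecewise hereditary}, arXiv:math/0703507.

\bibitem{FJ} E.~Formanek and A.~V.~Jategaonkar, \emph{Subrings of Noetherian rings}, Proc. Amer. Math. Soc. 46 (1974), 181--186.

\bibitem{GL} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem{Gu} T.~H.~Gulliksen, \emph{A theory of length for Noetherian modules}, J. Pure Appl. Algebra 3 (1973), 159--170.

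\bibitem{H88} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem{H01} D.~Happel, \emph{A characterization of hereditary categories with tilting object}, Invent. Math. 144 (2001), 381--398.

\bibitem{HRe} D.~Happel and I.~Reiten, \emph{Directing objects in hereditary categories}, Contemp. Math. 229 (1998), 169--179.

\bibitem{HRS} D.~Happel, I.~Reiten and S.~O.~Smal{\o}, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996), no.~575.

\bibitem{HRi} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982), 399--443.

\bibitem{HZ} D.~Happel and D.~Zacharia, \emph{A homological characterization of piecewise hereditary algebras}, Math. Z. 260 (2008), 177--185.

\bibitem{IY} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008), 117--168.

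\bibitem{Ka} L.~Kadison, \emph{New examples of Frobenius extensions}, Univ. Lecture Ser. 14, Amer. Math. Soc., 1999.

\bibitem{KY} S.~Koenig and D.~Yang, \emph{Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras}, Doc. Math. 19 (2014), 403--438.

\bibitem{KT} H.~F.~Kreimer and M.~Takeuchi, \emph{Hopf algebras and Galois extensions of an algebra}, Indiana Univ. Math. J. 30 (1981), 675--692.

\bibitem{LM} P.~Le Meur, \emph{Galois coverings of weakly shod algebras}, arXiv:0809.5122.

\bibitem{JL} J.~Li, \emph{Algebra extensions and derived-discrete algebras}, arXiv:1904.07168.

\bibitem{L1} L.~Li, \emph{Finitistic dimensions and piecewise hereditary property of skew group algebras}, Glasgow Math. J. 57 (2015), 509--517.

\bibitem{L2} L.~Li, \emph{Homological dimensions of crossed products}, arXiv:1404.4402.

\bibitem{LLZ} C.~Liu, J.~Liu and Y.~Zhou, \emph{Quasi-$d$-tilted differential graded algebras}, arXiv:2612.20572.

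\bibitem{NVV} C.~N\u{a}st\u{a}sescu, M.~Van den Bergh and F.~Van Oystaeyen, \emph{Separable functors applied to graded rings}, J. Algebra 123 (1989), 397--413.

\bibitem{Ric} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. 39 (1989), 436--456.

\bibitem{Rin} C.~M.~Ringel, \emph{The spectral radius of the Coxeter transformations for a generalized Cartan matrix}, Math. Ann. 300 (1994), 331--339.

\end{thebibliography}

\end{document}
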